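\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\h}{\mathfrak{h}}

\begin{document}

\title{A Short Proof of Binding at Threshold for Polarons and Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How large can a bound system of polarons become just before it falls apart? Frank, Lieb and Seiringer showed that its radius stays bounded. We give a short proof of their inequality, for any number of particles and any statistics, and with a better constant. An orthogonal splitting of the phonon space yields a Coulomb barrier that is valid at all distances, and one explicit partition of unity turns this barrier into the bound on the radius. No functional integral is needed. The same argument applies to helium and to the Pekar--Tomasevich approximation.
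\end{abstract}

\maketitle

\section{Introduction}

A system of polarons can be bound for one strength $U$ of the Coulomb repulsion and unbound for a nearby one. Frank, Lieb and Seiringer \cite{FLS} proved that the system does not swell as it approaches such a threshold, as had been proposed by Verbist, Peeters and Devreese \cite{VPD}. Our purpose is to give a shorter and more elementary proof of this theorem.

The $N$-polaron Hamiltonian on $L^2(\R^{3N})\otimes\F$, where $\F$ is the bosonic Fock space over $L^2(\R^3)$, is
\begin{equation}\label{ham}
H^{(N)}_U=\sum_{i=1}^N\left(p_i^2-\sqrt\alpha\,\phi(x_i)\right)+H_f+U\sum_{i<j}\frac1{|x_i-x_j|}\,.
\end{equation}
Here $\alpha>0$, $H_f=\int dk\,a^\dagger(k)a(k)$, and
\[
\phi(x)=\frac1{\sqrt2\pi}\int_{\R^3}\frac{dk}{|k|}\left(e^{ikx}a(k)+e^{-ikx}a^\dagger(k)\right).
\]
We write $E^{(N)}_U$ for the bottom of the spectrum and
\[
\widetilde E^{(N)}_U=\min_{1\le n\le N-1}\left(E^{(n)}_U+E^{(N-n)}_U\right)
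\]
for the lowest energy of two separate clusters. Binding means $E^{(N)}_U<\widetilde E^{(N)}_U$. The size of a configuration $X=(x_1,\dots,x_N)$ is
\[
t=t(X)=\max_{i,j}|x_i-x_j|\,.
\]

\emph{Statistics.} The particles may be distinguishable, or they may be bosons or fermions, with or without spin. We only require that the same choice is made in all the energies $E^{(n)}_U$.

The earlier work closest to ours is the following.

\begin{enumerate}
\item The main result of \cite{FLS} (Theorem 2 there for $N=2$, Theorem 3 in general) is that for $N\ge2$ and $\epsilon>0$ there is a constant $C_\epsilon(N)$ such that
\begin{equation}\label{fls}
\left\langle\Psi\left|\frac1t\right|\Psi\right\rangle\ge\frac{U-2\alpha(1+\epsilon)}{C_\epsilon(N)(1+U/\alpha)}\,
\frac{\langle\Psi|\widetilde E^{(N)}_U-H^{(N)}_U|\Psi\rangle}{\widetilde E^{(N)}_U-E^{(N)}_U}
\end{equation}
for all $\Psi$, whenever $U>2\alpha(1+\epsilon)$ and the system is bound. The proof localizes $t$ to shells and then each particle to a ball, compares energies by a functional integral from \cite{FLST}, and ends with a `calculus lemma' on the distribution of $t$.

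\item An operator method for separating two polarons, which cuts the phonon field along a plane, is given in \cite[Lemma 3]{FLST}. It is extended to many clusters in \cite[Prop.~3.2]{We} and to fermions in \cite{AH}. The error in \cite{We} is a fixed multiple of $\alpha$ divided by the distance between the clusters, which is too large when $U$ is close to $2\alpha$.

\item For atoms, eigenfunctions at threshold are obtained in \cite{HHS,FLS,Gr,BFLS}. Hundertmark, Jex and Lange \cite{HJL} obtain them, together with their decay, from weighted energy estimates. Those estimates concern eigenfunctions, whereas \eqref{fls} concerns all states.
\end{enumerate}

We keep the idea of \cite{FLS} that a repulsion of order $1/t$ beats a localization error of order $1/t^2$, and we express it as a single inequality,
\begin{equation}\label{barrier}
H-\Sigma\ge\frac ct-\frac b{t^2}\,,
\end{equation}
where $\Sigma$ is the break-up energy. There are two new ingredients. Lemma~\ref{radius} passes from \eqref{barrier} to \eqref{fls} in a few lines, and replaces the calculus lemma. Lemma~\ref{clusters} replaces the functional integral. It splits the phonons into three groups instead of two, and this produces the exact coefficient $U-2\alpha$.

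Some of the tools come from elsewhere. The threefold splitting is the one behind the Markov property of the Gaussian free field \cite{Sh}. Continuous partitions of unity with a varying length scale appear, for instance, in \cite{SS}, and we symmetrize ours by a device also used in \cite{BFLS}.

\emph{The whole proof of \eqref{fls} consists of Lemma~\ref{radius} and Section~\ref{sec:many}.} The remainder of Section~\ref{sec:helium}, and Section~\ref{sec:pt}, recover the other two theorems of \cite{FLS}.

We use two standard facts about \eqref{ham}. The first is its definition as a quadratic form on the form domain $\Q$ of $\sum_i p_i^2+H_f$. It rests on the estimate of Lieb and Yamazaki \cite{LY},
\[
\Big|\Big\langle\Psi\Big|\int dk\,G(k)e^{ikx_i}a(k)\Big|\Psi\Big\rangle\Big|\le C\,\Big\|\frac G{1+|k|}\Big\|_2\,\langle\Psi|p_i^2+H_f+1|\Psi\rangle\,,
\]
which follows from $(1+k^2)e^{ikx}=(1-ik\cdot\nabla_x)e^{ikx}$ by an integration by parts. Thus $\phi(x_i)$ is a bounded form on $\Q$. It is the norm limit, as $\eta\to0$, of the forms obtained by inserting a bounded, continuous cutoff $m(\eta k)$ with $m(0)=1$.

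The second is the IMS formula \cite{CFKS},
\begin{equation}\label{ims}
H=\sum_\nu\chi_\nu H\chi_\nu-\sum_\nu|\nabla\chi_\nu|^2\qquad\text{if}\quad\sum_\nu\chi_\nu(X)^2=1\,,
\end{equation}
in which the sums may also be integrals. Our $\chi_\nu$ are real, locally Lipschitz on $\{t>0\}$, and satisfy $\sum_\nu|\nabla\chi_\nu|^2\le C/t^2$. This singularity is harmless by Hardy's inequality.

\section{The helium problem}\label{sec:helium}

The use of \eqref{barrier} is easiest to see for the operator
\[
H_U=p_1^2+p_2^2-\frac1{|x_1|}-\frac1{|x_2|}+\frac U{|x_1-x_2|}
\]
on $L^2(\R^6)$. For this operator, $t$ stands for $\max\{|x_1|,|x_2|\}$. It is classical that the ground state energy $E_U$ is continuous in $U$, and that there is a finite $U_c$ such that $E_U$ is an eigenvalue below $-\frac14$ for $U<U_c$ and equals $-\frac14$ for $U\ge U_c$. Moreover, $U_c>1$ by Bethe's calculation \cite{Be}.

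\begin{Theorem}[\textbf{Helium at threshold} \cite{HHS}]\label{helium}
The number $-\frac14$ is an eigenvalue of $H_{U_c}$.
\end{Theorem}

The following lemma applies to every Hamiltonian in this paper. It uses only \eqref{ims} and the bound $|\nabla t|^2\le2$, which holds for both meanings of $t$.

\begin{Lemma}[\textbf{From the barrier to the radius}]\label{radius}
Assume that $H$ satisfies \eqref{barrier} with $b,c>0$, and that $H-\Sigma\ge-\beta$ with $\beta>0$. Then
\begin{equation}\label{rad}
H-\Sigma\ge-\frac{b+\frac12}{c}\,\frac\beta t\,.
\end{equation}
\end{Lemma}

\begin{proof}
Let
\[
f=\sqrt{\frac c{c+\beta t}}\,,\qquad g=\sqrt{\frac{\beta t}{c+\beta t}}\,.
\]
Then $f^2+g^2=1$ and $|\nabla f|^2+|\nabla g|^2=f^2g^2|\nabla t|^2/(4t^2)\le g^2/(2t^2)$. We use \eqref{ims}, and apply \eqref{barrier} to the term with $g$. Since $cg^2/t=\beta f^2$ and $g^2\le\beta t/c$, we get
\begin{equation}\label{fg}
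H-\Sigma\ge f(H-\Sigma)f+\left(\frac ct-\frac{b+\frac12}{t^2}\right)g^2\ge f(H-\Sigma+\beta)f-\frac{b+\frac12}c\,\frac\beta t\,.
\end{equation}
The first term on the right is non-negative.
\end{proof}

\begin{remark}\label{gs}
If \eqref{barrier} holds and $\psi$ is a normalized ground state with energy $E\le\Sigma$, then
\begin{equation}\label{gsbound}
\langle\psi|t^{-1}|\psi\rangle\ge\frac c{b+\frac12}\,.
\end{equation}
For $E<\Sigma$ this is \eqref{rad} with $\beta=\Sigma-E$. For $E=\Sigma$, inequality \eqref{fg} gives $\langle\psi|t^{-1}|\psi\rangle\ge c\|f\psi\|^2/(b+\frac12)$ for every $\beta>0$, and we let $\beta\to0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{helium}]
Fix $0<\epsilon<1$ with $(1+\epsilon)^2<U_c$, and let $(1+\epsilon)^2\le U<U_c$. Put $s=\min\{|x_1|,|x_2|\}/t$. Choose smooth functions $\chi_1,\chi_2$ of $s$ with $\chi_1^2+\chi_2^2=1$, supported in $\{s\le\epsilon\}$ and $\{s\ge\epsilon/2\}$, respectively. The localization error is at most $C_\epsilon/t^2$.

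On the support of $\chi_1$, the inner electron has energy at least $-\frac14$, and $|x_1-x_2|\le(1+\epsilon)t$. Hence $H_U+\frac14\ge\epsilon/t$ there. On the support of $\chi_2$,
\[
H_U+\frac14\ge\frac14-\frac4{\epsilon t}\ge\frac\epsilon t-\frac{(\epsilon+4/\epsilon)^2}{t^2}\,.
\]
Thus \eqref{barrier} holds with $\Sigma=-\frac14$ and with $b,c$ independent of $U$. The ground states $\psi_U$ therefore obey \eqref{gsbound} uniformly in $U$.

These ground states are bounded in $H^1(\R^6)$, and multiplication by $t^{-1/2}$ is compact from $H^1$ to $L^2$. Consequently, a weak limit $\psi$ along a sequence $U\uparrow U_c$ is not zero. Passing to the limit in the eigenvalue equation gives $H_{U_c}\psi=-\frac14\psi$.
\end{proof}

\section{Many Polarons}\label{sec:many}

We come to the main theorem. The bipolaron is the case $N=2$ and needs no separate treatment.

\begin{Theorem}[\textbf{Size of a bound $N$-polaron}]\label{main}
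For every $N\ge2$ there is a constant $C_N$ such that, if $U>2\alpha>0$ and $E^{(N)}_U<\widetilde E^{(N)}_U$, then for all $\Psi\in\Q$
\begin{equation}\label{mainineq}
\left\langle\Psi\left|\frac1t\right|\Psi\right\rangle\ge\frac{(U-2\alpha)^2}{C_N\,U}\,
\frac{\langle\Psi|\widetilde E^{(N)}_U-H^{(N)}_U|\Psi\rangle}{\widetilde E^{(N)}_U-E^{(N)}_U}\,.
\end{equation}
\end{Theorem}

Before giving the proof, we record what follows from it.

\begin{enumerate}
\item If $U>2\alpha(1+\epsilon)$, then $(U-2\alpha)/U>\epsilon/(1+\epsilon)$. Hence \eqref{fls}, which is trivial unless its right side is positive, holds with $C_\epsilon(N)=(1+1/\epsilon)C_N$. The factor $1+U/\alpha$ can even be omitted.
\item A normalized state that gains a fraction $\lambda>0$ of the binding energy has $\langle t^{-1}\rangle\ge\lambda(U-2\alpha)^2/(C_NU)$, however small the binding energy is.
\end{enumerate}

\begin{proof}
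We abbreviate $H=H^{(N)}_U$ and $\Sigma=\widetilde E^{(N)}_U$. The first two steps establish \eqref{barrier}.

\medskip
\emph{Step 1. Clusters separated by a plane.}
For $X,u\in\R^{3N}$ let $d(X,u)=\min_\pi|X-u_\pi|$, where $u_\pi$ runs over the permutations of $u=(u_1,\dots,u_N)$.

\begin{Lemma}[\textbf{Two clusters}]\label{clusters}
Suppose that a plane has some of the points $u_i$ on each side, and has distance at least $2r>0$ from all of them. Then, on states supported in $\{X:d(X,u)\le r\}$,
\begin{equation}\label{local}
H\ge\Sigma+\frac{U-2\alpha}t-\frac{N\alpha}{r^3}\,d(X,u)^2\,.
\end{equation}
\end{Lemma}

\begin{proof}
We describe a phonon by the potential it creates. The map that sends $G\in L^2(\R^3)$ to $(\sqrt2\pi)^{-1}\int dk\,|k|^{-1}e^{iky}G(k)$ is unitary onto
\[
\h=\dot H^1(\R^3)\,,\qquad\|f\|^2=\frac1{4\pi}\int|\nabla f|^2\,.
\]
Write $\Phi(f)=a(f)+a^\dagger(f)$ for $f\in\h$. Let $v_{x,\eta}\in\h$ be the Coulomb potential of a unit charge spread uniformly over the ball $B(x,\eta)$. Then $\langle v_{x,\eta},f\rangle$ is the mean of $f$ over that ball. Since spreading the charge is a cutoff of the kind described in the introduction, $\phi(x)=\lim_{\eta\to0}\Phi(v_{x,\eta})$.

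Let $S_+$ and $S_-$ be the open half-spaces bounded by the plane, and let $\h_\pm$ consist of those $f\in\h$ that vanish on $S_\mp$. These two closed subspaces are orthogonal, so
\[
\h=\h_+\oplus\h_-\oplus\h_0\,,\qquad\F=\F_+\otimes\F_-\otimes\F_0\,,\qquad H_f=\N_++\N_-+\N_0\,,
\]
where $\h_0$ is the orthogonal complement and the $\N$'s are the number operators. Denote the three projections by $P_+,P_-,P_0$. Functions in $\h_0$ are orthogonal to $C_c^\infty(S_\pm)$, and hence harmonic off the plane.

Let $x\in S_\pm$ have distance at least $r$ from the plane, and let $\eta\le r$. The mean of $f$ over $B(x,\eta)$ is zero if $f\in\h_\mp$, and is independent of $\eta$ if $f\in\h_0$. Therefore $P_\mp v_{x,\eta}=0$, and the real function $h_x=P_0v_{x,\eta}$ is independent of $\eta$. It follows that
\begin{equation}\label{splitphi}
\phi(x)=\phi_\pm(x)+\Phi(h_x)\,,
\end{equation}
where $\phi_\pm(x)=\lim_{\eta\to0}\Phi(P_\pm v_{x,\eta})$ involves only the factor $\F_\pm$. For two such points $x$ and $y$ we have
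\begin{align}
\langle h_x,h_y\rangle&=\langle v_{x,r},v_{y,r}\rangle=|x-y|^{-1}\qquad\text{if }x\in S_+,\ y\in S_-\,,\label{newton}\\
\|h_x-h_y\|&\le\|v_{x,r}-v_{y,r}\|\le r^{-3/2}|x-y|\,.\label{lip}
\end{align}
The first line is Newton's theorem. The second holds because every directional derivative of $v_{0,r}$ has squared norm $(12\pi)^{-1}\int|\Delta v_{0,r}|^2=r^{-3}$.

In the states considered, all particles stay at distance at least $r$ from the plane. Such a state is a sum of pieces, labelled by the set of particles in $S_+$, and there are no cross terms in \eqref{local}. It thus suffices to treat one piece, with $n$ particles in $S_+$ and $N-n$ in $S_-$, where $1\le n\le N-1$. This piece has the prescribed statistics within each of the two groups. Put
\[
F_\pm(X)=\sqrt\alpha\sum_{x_i\in S_\pm}h_{x_i}\,,\qquad W(X)=\sum_{x_i\in S_+,\ x_j\in S_-}\frac1{|x_i-x_j|}\,,
\]
and
\[
K_\pm=\sum_{x_i\in S_\pm}\left(p_i^2-\sqrt\alpha\,\phi_\pm(x_i)\right)+\N_\pm+U\sum_{\substack{i<j\\ x_i,x_j\in S_\pm}}\frac1{|x_i-x_j|}\,.
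\]
By \eqref{splitphi}, $H=K_++K_-+UW+\N_0-\Phi(F_++F_-)$. Completing the square gives $\N_0-\Phi(F)\ge-\|F\|^2$, and $\langle F_+,F_-\rangle=\alpha W$ by \eqref{newton}. Hence
\begin{equation}\label{square}
H\ge\left(K_+-\|F_+\|^2\right)+\left(K_--\|F_-\|^2\right)+(U-2\alpha)W\,.
\end{equation}

On the other hand, the Hamiltonian $H^{(n)}_U$ of the $n$ particles in $S_+$ alone is $K_++\N_-+\N_0-\Phi(F_+)$. Take an arbitrary state of these particles and of $\F_+$, and complete it to a trial state by the vacuum of $\F_-$ and the coherent state of $\F_0$ with the fixed amplitude $\xi=F_+(u)$. The variational principle gives
\begin{equation}\label{trial}
E^{(n)}_U\le K_++\|\xi\|^2-2\langle\xi,F_+\rangle=K_+-\|F_+\|^2+\|F_+-\xi\|^2\,.
\end{equation}
This form inequality involves only the $n$ particles and $\F_+$, so it remains true when the other variables are present. The same holds for $K_-$, with $E^{(N-n)}_U$. Inserting both bounds in \eqref{square}, we obtain
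\[
H\ge E^{(n)}_U+E^{(N-n)}_U+(U-2\alpha)W-\sum_\pm\|F_\pm(X)-F_\pm(u)\|^2\,.
\]
Clearly $W\ge1/t$. For a permutation that realizes $d(X,u)$, each $x_i$ lies on the same side of the plane as its partner in $u$. By \eqref{lip} and the Schwarz inequality, the last sum is therefore at most $N\alpha r^{-3}d(X,u)^2$.
\end{proof}

\emph{Step 2. The barrier.}
Fix a real, radial, smooth function $\theta$, supported in the unit ball of $\R^{3N}$, with $\int\theta^2=1$. For $0<\delta\le1/(8N)$, put $R=\delta\,t(X)$ and
\[
\theta_u(X)=R^{-3N/2}\,\theta\Big(\frac{u-X}R\Big)\,.
\]
Since $R$ does not depend on $u$, we have $\int\theta_u(X)^2\,du=1$. With $y=(u-X)/R$,
\[
\nabla_X\theta_u=-R^{-3N/2-1}\Big(\nabla\theta(y)+\big(\tfrac{3N}2\theta(y)+y\cdot\nabla\theta(y)\big)\nabla R\Big)\,.
\]
As $|\nabla R|\le1$, this gives $\int|\nabla_X\theta_u|^2\,du\le L/R^2$, where $L=\int(2|\nabla\theta|+\frac{3N}2|\theta|)^2$ depends only on $N$. To preserve the statistics we use the symmetric functions $\chi_u=(\frac1{N!}\sum_\pi\theta_{u_\pi}^2)^{1/2}$. By the Schwarz inequality they also satisfy
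\begin{equation}\label{pou}
\int\chi_u^2\,du=1\,,\qquad\int|\nabla\chi_u|^2\,du\le\frac L{\delta^2t^2}\,.
\end{equation}

Fix $u$ with $t(u)>0$, and let $r=t(u)/(4N)$. Project the points $u_i$ onto the line through two of them that are farthest apart. Among the $N-1$ gaps between the projections, one has length at least $4r$. The plane that bisects this gap perpendicularly is as required in Lemma~\ref{clusters}.

On the support of $\chi_u$ we have $d(X,u)\le\delta\,t(X)$. Since $t(X)\le t(u)+\sqrt2\,d(X,u)$, it follows that $t(X)\le2t(u)=8Nr$, and so $d(X,u)\le r$. Thus the lemma applies to $\chi_u\Psi$, and its error term is at most $N(8N)^3\alpha\delta^2/t$. From \eqref{ims} and \eqref{pou} we conclude that
\[
H-\Sigma\ge\frac{U-2\alpha-512N^4\alpha\delta^2}t-\frac L{\delta^2t^2}\,.
\]
The admissible choice $\delta^2=(U-2\alpha)/(1024N^4U)$ yields \eqref{barrier} with
\begin{equation}\label{bc}
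c=\frac{U-2\alpha}2\,,\qquad b=\frac{1024N^4L\,U}{U-2\alpha}\,.
\end{equation}

\medskip
\emph{Step 3. Conclusion.}
Apply Lemma~\ref{radius} with $\beta=\Sigma-E^{(N)}_U$. By \eqref{bc}, we have $(b+\frac12)/c\le C_NU/(U-2\alpha)^2$ with $C_N=2048N^4L+1$. Hence \eqref{rad} implies \eqref{mainineq}.
\end{proof}

\section{The Pekar--Tomasevich approximation}\label{sec:pt}

In this approximation the field is classical. For real $f\in\h$ let
\[
H_{U,f}=\sum_{i=1}^N\left(p_i^2-2\sqrt\alpha\,f(x_i)\right)+U\sum_{i<j}\frac1{|x_i-x_j|}+\|f\|^2\,.
\]
The Pekar--Tomasevich energy of a normalized $\psi\in H^1(\R^{3N})$ is
\[
\mathcal P_U[\psi]=\min_f\,\langle\psi|H_{U,f}|\psi\rangle\,.
\]
The minimum is attained at $f=\sqrt\alpha\,\rho_\psi*|x|^{-1}$, where $\rho_\psi$ is the one-particle density. Let $\E^{(N)}_U=\inf\mathcal P_U$, and define $\widetilde\E^{(N)}_U$ as before. Moving clusters apart shows that $\E^{(N)}_U\le\widetilde\E^{(N)}_U\le N\E^{(1)}<0$.

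\begin{Theorem}[\textbf{A minimizer at threshold} \cite{FLS}]\label{pt}
Let $U_n\to U_c>2\alpha$. If each $\mathcal P_{U_n}$ has a minimizer, then so does $\mathcal P_{U_c}$.
\end{Theorem}

In \cite[Theorem 4]{FLS} the hypothesis on $U_c$ is $\E^{(N)}_{U_c}=\widetilde\E^{(N)}_{U_c}$, which implies $U_c>2\alpha$ by a result of Lewin \cite{Le}. Our contribution here is the bound on the radius. The compactness argument follows the outline in \cite{FLS}.

\begin{proof}
Lemma~\ref{clusters} holds for $H_{U,f}$ with $\Sigma=\widetilde\E^{(N)}_U$. Indeed, in its proof one replaces $\N_\sigma$ by $\|P_\sigma f\|^2$ for $\sigma=+,-,0$, replaces $\phi_\pm(x)$ by $2(P_\pm f)(x)$ and $\Phi(F)$ by $2\langle F,f\rangle$, and uses the trial field $P_+f+\xi$ in \eqref{trial}. Step~2 then gives \eqref{barrier} with the constants \eqref{bc}, for every $f$.

Let $\psi_n$ be the minimizers and $f_n$ their optimal fields, and write $\E_n=\E^{(N)}_{U_n}$ and $H_n=H_{U_n,f_n}$. Then $\psi_n$ is a ground state of $H_n$ with energy $\E_n$. By Remark~\ref{gs}, $\langle\psi_n|t^{-1}|\psi_n\rangle\ge c_0>0$ for large $n$. Hardy's inequality gives $\|f_n\|_\infty\le C\|\nabla\psi_n\|$, and $\|f_n\|^2\le N\sqrt\alpha\,\|f_n\|_\infty$. Since $\E_n<0$, it follows that $\psi_n$ is bounded in $H^1$, and $f_n$ in $\h\cap L^\infty$.

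Let $\zeta$ be the function of $t$ that equals $1$ for $t\le\ell$, vanishes for $t\ge2\ell$, and is linear in between. Put $w_n=\zeta\psi_n$. From $c_0\le\|w_n\|\,\|\psi_n/t\|+1/\ell$ we get $\|w_n\|\ge c_1>0$, uniformly in $\ell\ge2/c_0$. The eigenvalue equation gives $\langle w_n|H_n-\E_n|w_n\rangle=\|\psi_n\nabla\zeta\|^2\le2/\ell^2$. Dropping the positive terms of $H_n$, we find
\[
2\sqrt\alpha\int f_n\,\rho_{w_n}\ge N|\E^{(1)}|\,c_1^2-\frac2{\ell^2}\,.
\]
Fix $\ell$ so that the right side is positive. Since $f_n$ is bounded in $L^6$, the functions $\sqrt{\rho_{w_n}}$ stay away from zero in $L^{12/5}(\R^3)$. They are also bounded in $H^1(\R^3)$.

By Lions' lemma \cite[Lemma I.1]{Li}, a bounded sequence in $H^1(\R^3)$ whose $L^2$-norms on unit balls tend to zero uniformly must tend to zero in $L^p$ for $2<p<6$. So, after translating and passing to a subsequence, the mass of $\rho_{w_n}$ in the unit ball is bounded away from zero. On the support of $w_n$ all particles are within $2\ell$ of each other. Hence $\psi_n$ has mass bounded away from zero in a fixed bounded subset of $\R^{3N}$, and a further subsequence converges weakly in $H^1$ to some $\psi\ne0$.

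By the eigenvalue equation again,
\[
\langle\psi|H_n-\E_n|\psi\rangle=\langle\psi|H_n-\E_n|\psi-\psi_n\rangle\longrightarrow0\,.
\]
For the terms containing $f_n(x_i)$, this holds because $f_n$ is bounded and $\int|\psi|\,|\psi-\psi_n|\to0$ by Rellich's theorem. For the others it is weak convergence. The left side is at least $\|\psi\|^2(\mathcal P_{U_n}[\psi/\|\psi\|]-\E_n)$. Finally, $\limsup\E_n\le\E^{(N)}_{U_c}$, since $\E^{(N)}_U$ is an infimum of continuous functions of $U$. Therefore $\psi/\|\psi\|$ minimizes $\mathcal P_{U_c}$.
\end{proof}

\end{document}
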